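\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Euler-Poisson Equations with Doping Profile]
{A Short Proof of Global Existence for the Spherically Symmetric
Euler-Poisson Equations with Doping Profile and Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, He, Wang, and Yuan proved that the compressible Euler-Poisson equations
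for plasma with doping profile have global weak solutions of finite
relative-energy for large spherically symmetric data, in all dimensions
$N\geq3$ and for all adiabatic exponents $\gamma>1$.
We give a short proof of this theorem in which the doping profile need only be
bounded. The approximate problem is a semilinear parabolic system on an
interval, with a friction that acts only on very dense gas moving inward.
The friction yields an $L^\infty$ bound independent of the viscosity, so that
the viscosity can be chosen last and as small as needed. The far field is
handled by a weak entropy that vanishes near the background state.
There is a single limit, taken by compensated compactness, and no use is made
of the Navier-Stokes-Poisson equations, the BD entropy, or decay estimates.
\end{abstract}

\keywords{Euler-Poisson equations, doping profile, spherical symmetry,
large data, relative-energy, invariant region, higher integrability,
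compensated compactness}
\maketitle

\section{Introduction}

The electrons in a plasma or a semiconductor, moving against a fixed
background of ions, are modeled by the compressible Euler-Poisson
equations (CEPEs):
\begin{equation}\label{EP}
\begin{cases}
\partial_t\rho+\operatorname{div}\M=0,\\
\partial_t\M+\operatorname{div}\big(\frac{\M\otimes\M}{\rho}\big)
 +\nabla p+\rho\nabla\Phi=\mathbf 0,\\
\Delta\Phi=d(\x)-\rho,
\end{cases}
\qquad t>0,\quad \x\in\R^N,\quad N\geq3.
\end{equation}
The unknowns are the density $\rho$, the momentum $\M$, and the electric
potential $\Phi$, while the doping profile $d$ is given. The pressure is
$p=\kappa\rho^\gamma$ with $\gamma>1$, scaled so that
$\kappa=\frac{(\gamma-1)^2}{4\gamma}$. We study the Cauchy problem
\begin{equation}\label{data}
(\rho,\M)|_{t=0}=(\rho_0,\M_0),\qquad
\Phi(t,\x)\to0\quad\text{as $|\x|\to\infty$},
\end{equation}
for data of finite energy relative to a far-field state $(\rho_*,\mathbf 0)$
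with $\rho_*>0$. In particular, the total mass is infinite.
The solutions are sought in the form
\begin{equation}\label{radial}
(\rho,\M,\Phi)(t,\x)=\big(\rho(t,r),\,m(t,r)\tfrac{\x}{r},\,\Phi(t,r)\big),
\qquad r=|\x|.
\end{equation}
With
\[
A(r)=r^{N-1},\qquad k(r)=\frac{A'(r)}{A(r)}=\frac{N-1}{r},\qquad
E=-\Phi_r,\qquad m=\rho u,
\]
system \eqref{EP} reads
\begin{equation}\label{EPr}
\begin{cases}
(A\rho)_t+(Am)_r=0,\\
(Am)_t+\big(A(\rho u^2+p)\big)_r=A'p+A\rho E,\\
AE=\int_0^rA(\rho-d)\dd y.
\end{cases}
\end{equation}

For one-dimensional isentropic flow, large bounded solutions were obtained
through compensated compactness by DiPerna \cite{DiPerna}, Ding-Chen-Luo
\cite{DCL}, Lions-Perthame-Tadmor \cite{LPT}, and Lions-Perthame-Souganidis
\cite{LPS}. Spherical waves may focus, which calls for a theory of unbounded
solutions. LeFloch-Westdickenberg \cite{LW} developed one for
$\gamma\leq\frac53$, and Chen-Perepelitsa \cite{CP10} extended its compactness
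theorem to all $\gamma>1$. Spherically symmetric solutions of the Euler
equations with $\rho_*=0$ were then constructed by artificial viscosity in
Chen-Perepelitsa \cite{CP15}, Chen-Schrecker \cite{CS}, and Schrecker
\cite{Schrecker}. Chen-Wang \cite{CW} observed that this construction does
not apply directly when $\rho_*>0$, and solved that case through the
Navier-Stokes equations with density-dependent viscosity.
Chen-He-Wang-Yuan carried the Navier-Stokes approach over to CEPEs, first
without doping profile \cite{CHWY1} and then for \eqref{EP} in \cite{CHWY}.

Our purpose is to give a short proof of the existence theorem of \cite{CHWY}
(Main Theorem I there). The original proof rests on a BD-type entropy
estimate, an $L^8$ estimate of the density gradient, a chain of weighted
energy and decay estimates, and three successive limits. Along the way it
establishes the inviscid limit for the Navier-Stokes-Poisson equations
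(Main Theorem II there). That statement has its own interest, and we neither
use nor reprove it. We return instead to artificial viscosity on an annulus,
as in \cite{CP15}, and meet the three main difficulties as follows.

\smallskip
(i) \emph{Focusing.} The geometric terms destroy the invariant regions
\cite{CCS} of the one-dimensional system, but only where $u<0$. We cancel the
harmful term at very high densities by a one-sided friction. The maximum
principle then bounds the solution independently of the viscosity $\e$ and of
the outer radius. Global existence of the approximate solutions follows
quickly, with no artificial pressure, and all viscous error terms are removed
at once by choosing $\e$ last.

\smallskip
(ii) \emph{The far field.} The estimate of $\rho|u|^3$ uses an entropy whose
flux is cubic and must be controlled up to the outer boundary. We cut off the
generating function $\frac12s|s|$ of \cite{LPT} for small $|s|$. The resulting
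pair vanishes near $(\rho_*,0)$, and its flux is bounded by a constant times
the product of the maximal speed and the relative energy density. By (i), the
annulus can be taken longer than the maximal speed, and then a piecewise
linear weight suffices.

\smallskip
(iii) \emph{The origin.} We make no estimate near $r=0$ for the approximate
solutions beyond the energy estimate. The momentum equation is obtained in
$r>0$ and extended across the origin afterwards.

\smallskip
The remaining ingredients are known. Our estimate of $\rho^{\gamma+1}$ is a
form of the one in \cite{LW,CP10}. The use of Riemann invariants, an $H^1$
estimate, and a negative power of $\rho$ to continue the parabolic solution
follows \cite{CP15}, as does the comparison of entropy Hessians.
Auxiliary drag terms are familiar from the theory of degenerate Navier-Stokes
equations \cite{BD,VY}, where they serve a different purpose. For other ways
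of recovering invariant regions in the presence of geometric terms, see
\cite{HLY,Tsuge}. We quote without proof the local theory of semilinear
parabolic equations, Murat's lemma, and the one-dimensional compactness theorem
of \cite{CP10}, on which \cite{CHWY} relies in the same way.
No result of \cite{CHWY1,CHWY,CW} is used.

In \S2 we state the theorem and collect the facts on entropies. The
approximate solutions are constructed in \S3, their higher integrability is
proved in \S4, and their limit is taken in \S5. The proof is completed in \S6.
The appendix provides the approximate initial data.

We write $\R^2_+=(0,\infty)^2$, $z_\pm=\max\{\pm z,0\}$, and $\omega_N$ for the
area of $\mathbb S^{N-1}$, and we set
\[
U=(\rho,m),\qquad \theta=\tfrac{\gamma-1}{2},\qquad c=\rho^\theta,\qquad
c_*=\rho_*^\theta,\qquad W=|u|+c.
\]

\section{Mathematical Problem and Main Theorem}

Let $e(\rho)=\frac{\kappa}{\gamma-1}\rho^\gamma$. The relative energy density is
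\[
\bar\eta(U)=\frac{m^2}{2\rho}+e(\rho,\rho_*),\qquad
e(\rho,\rho_*)=e(\rho)-e(\rho_*)-e'(\rho_*)(\rho-\rho_*).
\]
At $\rho=0$, the quotient $m^2/\rho$ is read as $0$ if $m=0$ and as $\infty$
otherwise, so that $\bar\eta$ is convex and lower semicontinuous.
For spherically symmetric data $U_0=(\rho_0,m_0)$ with
$0\leq\rho_0\in L^1_{\rm loc}(\R^N)$, the initial field and the initial
relative-energy are
\begin{equation}\label{E0}
E_0=-\Phi_{0r}=\frac1A\int_0^rA(\rho_0-d)\dd y,\qquad
\mathcal E_0=\omega_N\int_0^\infty A\big(\bar\eta(U_0)+\tfrac12E_0^2\big)\dd r.
\end{equation}
The notion of solution is that of \cite[Definition 2.1]{CHWY}.

\begin{definition}[Weak Solutions]\label{def}
A measurable triple $(\rho,\M,\Phi)$ is a weak solution of finite
relative-energy of \eqref{EP}--\eqref{data} if the following hold.
\begin{enumerate}
\item[\rm(i)] $\rho\geq0$ a.e., and $\M$ and $\M/\sqrt\rho$ vanish a.e.\ on
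$\{\rho=0\}$.
\item[\rm(ii)] For a.e.\ $t>0$,
\[
\int_{\R^N}\Big(\frac{|\M|^2}{2\rho}+e(\rho,\rho_*)
+\frac12|\nabla\Phi|^2\Big)(t,\x)\dd\x\leq\mathcal E_0.
\]
\item[\rm(iii)] For all $\zeta\in C_c^1([0,\infty)\times\R^N)$,
\[
\int_0^\infty\!\!\int_{\R^N}(\rho\zeta_t+\M\cdot\nabla\zeta)\dd\x\dd t
+\int_{\R^N}\rho_0\,\zeta(0,\cdot)\dd\x=0.
\]
\item[\rm(iv)] For all $\Psi\in C_c^1([0,\infty)\times\R^N;\R^N)$,
\[
\int_0^\infty\!\!\int_{\R^N}\Big(\M\cdot\Psi_t
+\frac{\M\otimes\M}{\rho}:\nabla\Psi+p\operatorname{div}\Psi
-\rho\nabla\Phi\cdot\Psi\Big)\dd\x\dd t
+\int_{\R^N}\M_0\cdot\Psi(0,\cdot)\dd\x=0.
\]
\item[\rm(v)] For a.e.\ $t>0$ and all $\xi\in C_c^1(\R^N)$,
\[
\int_{\R^N}\nabla\Phi\cdot\nabla\xi\dd\x=\int_{\R^N}(\rho-d)\,\xi\dd\x.
\]
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem: Global Existence for CEPEs with Doping Profile]
\label{main}
Let $N\geq3$, $\gamma>1$, $\rho_*>0$, and $d=d(r)\in L^\infty(0,\infty)$.
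For all spherically symmetric initial data with $\mathcal E_0<\infty$, problem
\eqref{EP}--\eqref{data} has a global weak solution of form \eqref{radial} in
the sense of {\rm Definition \ref{def}}. Its radial components solve
\eqref{EPr} in distributions with data $(\rho_0,m_0)$, and $\Phi(t,r)\to0$ as
$r\to\infty$ for a.e.\ $t>0$.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.2]{CHWY}, the profile $d$ is continuous and tends to
$\rho_*$, hence is bounded. That theorem is therefore contained in Theorem
\ref{main}. Its further assumptions,
$d-\rho_*\in(L^1\cap L^2\cap L^{\frac{\gamma}{\gamma-1}})(\R^N)$ and
$\rho_0-d\in(L^1\cap L^{\frac{2N}{N+2}})(\R^N)$, are not needed here.
\end{remark}

Below, $C$ denotes constants that depend on $N,\gamma,\rho_*$,
$\|d\|_{L^\infty}$, $\mathcal E_0$, and any fixed compact sets, test
functions, or generating functions, but never on the parameters of the
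approximation.

The function $e(\cdot,\rho_*)$ is positive on $[0,\infty)$ except for a
nondegenerate zero minimum at $\rho_*$, and it grows like $\rho^\gamma$.
Hence $\rho+\rho^\gamma\leq C(1+e(\rho,\rho_*))$ and
$\rho(c-c_*)^2\leq Ce(\rho,\rho_*)$. Since $\rho c^2=\rho^\gamma$, and since
$|u|+|c-c_*|\geq\frac12W$ when $W\geq2c_*$, it follows that
\begin{equation}\label{coer}
\rho(1+W)^2\leq C(1+\bar\eta)\quad\text{always},\qquad
\rho(1+W)^2\leq C\bar\eta\quad\text{if $W\geq2c_*$}.
\end{equation}

We next recall the weak entropy pairs of \cite{LPT}. Let $\av{\cdot}$ be the
average over $s\in(-1,1)$ for the probability measure proportional to
$(1-s^2)^\lambda\dd s$, where $\lambda=\frac{3-\gamma}{2(\gamma-1)}$.
This measure is even, and $\av{s^2}=\theta/\gamma$.
For $\psi\in C^1(\R)$ and $\rho>0$, put
\[
v=u+cs,\qquad \eta^\psi=\rho\av{\psi(v)},\qquad
q^\psi=\rho\av{(u+\theta cs)\psi(v)}.
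\]
As functions of $U$, these satisfy $\nabla q^\psi=\nabla\eta^\psi\nabla F$ for
the flux $F(U)=(m,\rho u^2+p)$. Differentiation gives
\begin{equation}\label{grad}
\eta^\psi_m=\av{\psi'(v)},\qquad
\eta^\psi_\rho=\av{\psi(v)+(\theta cs-u)\psi'(v)}.
\end{equation}
The geometric terms enter the entropy balance through
\begin{equation}\label{G}
G^\psi:=m\,\eta^\psi_\rho+\rho u^2\eta^\psi_m-q^\psi
=\theta\rho c\,\big\langle s\big(u\psi'(v)-\psi(v)\big)\big\rangle.
\end{equation}
For a $C^1$ function $U(r)$ with $\rho>0$, we also write
\[
\D^\psi=U_r^\top\nabla^2\eta^\psi(U)\,U_r,\qquad
\D=\rho u_r^2+\theta^2\rho^{\gamma-2}\rho_r^2.
\]
The choice $\psi(v)=\frac12v^2-e'(\rho_*)$ gives
\begin{equation}\label{mech}
\eta^\psi=\bar\eta+{\rm const},\quad
q^\psi=m\big(\tfrac12u^2+e'(\rho)-e'(\rho_*)\big),\quad
G^\psi=0,\quad \D^\psi=\D.
\end{equation}

\begin{lemma}[\bf Bounds for Weak Entropies]\label{ent}
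\leavevmode
\begin{enumerate}
\item[\rm(i)] If $\psi\in C^2$ and $\psi''$ is bounded, then
$|\nabla\eta^\psi|\leq C(1+W^2)$ and
\[
(\inf\psi'')\,\D\leq\D^\psi\leq(\sup\psi'')\,\D.
\]
\item[\rm(ii)] If $\psi\in C_c^1$, then
\[
|\eta^\psi|+\rho|\eta^\psi_m|\leq C\rho,\qquad
|q^\psi|\leq C\rho(1+c),\qquad |G^\psi|\leq C\rho(1+c)^2.
\]
When $\gamma\leq3$, also $|q^\psi|\leq C\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from \eqref{grad}. We have
$\nabla^2(\rho\psi(v))=\rho\psi''(v)\nabla v\otimes\nabla v
+\psi'(v)\nabla^2(\rho v)$ with $\rho v=m+s\rho^{1+\theta}$.
As $\av{s\psi'(u)}=0$, this yields
\[
\D^\psi=\rho\av{\psi''(v)\,v_r^2}
+\theta(1+\theta)\rho^{\gamma-2}\rho_r^2\,
\Big\langle s^2\int_0^1\psi''(u+zcs)\dd z\Big\rangle.
\]
The right side is linear and monotone in $\psi''$, and equals $\D$ when
$\psi''\equiv1$.

(ii) Where $\psi(v)$ or $\psi'(v)$ is nonzero, $v$ is bounded, so that
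$|u|\leq C+c$. This gives the first three bounds, and also
$|q^\psi|\leq C\rho(1+c)\av{|\psi(v)|}$. If $\gamma\leq3$, then $\lambda\geq0$
and $\av{|\psi(v)|}\leq C\int_{-1}^1|\psi(u+cs)|\dd s\leq C\min\{1,c^{-1}\}$.
\end{proof}

The following theorem concerns the homogeneous one-dimensional system only.

\begin{theorem}[Compensated Compactness; Chen-Perepelitsa \cite{CP10}]\label{CC}
Let $\gamma>1$, and let $U^n=(\rho^n,\rho^nu^n)$ be measurable on $\R^2_+$
with $\rho^n>0$. Suppose that
\begin{enumerate}
\item[\rm(a)] $(\rho^n)^{\gamma+1}+(\rho^n)^{\gamma+\theta}+\rho^n|u^n|^3$ is
bounded in $L^1_{\rm loc}(\R^2_+)${\rm;}
\item[\rm(b)] $\partial_t\eta^\psi(U^n)+\partial_rq^\psi(U^n)$ is precompact in
$H^{-1}_{\rm loc}(\R^2_+)$ for every $\psi\in C_c^2(\R)$.
\end{enumerate}
Then a subsequence of $U^n$ converges a.e.\ in $\R^2_+$.
\end{theorem}

This is the reduction of Young measures in \cite[\S\S5--7]{CP10}. It is written
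there for a sequence of Navier-Stokes solutions, but the argument is local and
uses only (a) and (b). It is applied in the present form in \cite[\S6]{CHWY}.

\section{Construction of Approximate Solutions and Uniform Estimates}

\subsection{The Approximate Problem}
For each integer $n\geq4$, Lemma \ref{init} provides smooth data
$U_0^n=(\rho_0^n,m_0^n)$ and $E_0^n$, with $\rho_0^n>0$, which equal
$(\rho_*,0)$ and $0$ outside a compact subset of $(\frac1n,n)$.
Let $a=\frac1n$, $b\geq n$, and $0<\e\leq1$. We shall choose $b$, and then
$\e$, in terms of $n$. On $a<r<b$, consider
\begin{equation}\label{app}
\begin{cases}
(A\rho)_t+(Am)_r=\e(A\rho_r)_r,\\[1mm]
(Am)_t+\big(A(\rho u^2+p)\big)_r=A'p+A(\rho E+S)+\e(Am_r)_r,\\[1mm]
\rho_r=m=0\ \text{ at $r=a,b$},\qquad U|_{t=0}=U_0^n,
\end{cases}
\end{equation}
where the field $E$ and the friction $S$ are defined by
\begin{equation}\label{ES}
AE=AE_0^n+\int_a^rA(\rho-\rho_0^n)\dd y,\qquad
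S=\theta k\rho\,(c-n)_+\,u_-.
\end{equation}
Since $(c-n)_+\leq\min\{c,c^2/n\}$, the friction satisfies
\begin{equation}\label{S}
S\geq0,\qquad uS\leq0,\qquad S\leq\theta k\rho W^2,\qquad
S\leq\frac{\theta k}{n}\,\rho W^3.
\end{equation}

Problem \eqref{app} is semilinear:
\begin{equation}\label{semi}
U_t-\e U_{rr}=\mathcal N(U):=-\nabla F(U)U_r+\e kU_r-kuU+(0,\rho E+S).
\end{equation}
The map $\mathcal N$ is Lipschitz into $L^2(a,b)^2$ on each subset of
$(H^1\times H_0^1)(a,b)$ on which $\rho>0$ and
\begin{equation}\label{norm}
\|U\|_{H^1}+\|1/\rho\|_{L^\infty}
\end{equation}
is bounded. By the standard local theory
\cite[\S3.3 and Theorem 3.5.2]{Henry}, there is a unique maximal solution
$U\in C([0,\tau);H^1)\cap C^1((0,\tau);H^1)\cap C((0,\tau);H^2)$ with
$\rho>0$, and \eqref{norm} is unbounded on $[0,\tau)$ if $\tau<\infty$.
Thus $U_t$, $U_r$, and, by \eqref{semi}, $U_{rr}$ are continuous on
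$(0,\tau)\times[a,b]$.

Multiplying \eqref{semi} by $A\nabla\eta^\psi$, we obtain, for $\psi\in C^2$,
the entropy balance
\begin{equation}\label{bal}
(A\eta^\psi)_t+(Aq^\psi)_r+A'G^\psi
=\e(A\eta^\psi_r)_r-\e A\D^\psi+A\eta^\psi_m(\rho E+S).
\end{equation}
The mass $\int_a^bA\rho\dd r$ is conserved, so that
\begin{equation}\label{field}
E|_{r=a,b}=0,\qquad E_t=-m+\e\rho_r,\qquad (AE)_r=A(\rho-d_n),
\end{equation}
where $d_n:=\rho_0^n-A^{-1}(AE_0^n)_r$. Note that
$d_n-\rho_*\in C_c^\infty((\frac1n,n))$. For $r\notin[a,b]$ we set
$(\rho,m,E)=(\rho_*,0,0)$. The formula for $E$ in \eqref{ES} then holds for
all $r>0$.

\subsection{Uniform Estimates of the Approximate Solutions}
From now on, $\e$ is so small that
\begin{equation}\label{eps0}
\e\int_0^\infty A(d_n-\rho_*)^2\dd r\leq n^{-2}.
\end{equation}
In the next two lemmas, $t\in[0,\tau)\cap[0,n]$.

\begin{lemma}[\bf Energy Estimate and Bound of the Field]\label{energy}
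The solution of \eqref{app} satisfies
\begin{gather}
\int_a^bA\big(\bar\eta+\tfrac12E^2\big)(t,r)\dd r
+\e\int_0^t\!\!\int_a^bA\D\dd r\dd t'
\leq\frac{\mathcal E_0}{\omega_N}+\frac2n,\label{en}\\
|E(t,r)|\leq C(r_1)\qquad\text{for $r\geq r_1>0$}.\label{Ebd}
\end{gather}
\end{lemma}

\begin{proof}
Integrate \eqref{bal} for the pair \eqref{mech}. The boundary terms vanish
because $\rho_r=m=0$ at $r=a,b$. Since $\bar\eta_m=u$ and $uS\leq0$,
\[
\frac{\rm d}{{\rm d}t}\int_a^bA\bar\eta\dd r+\e\int_a^bA\D\dd r
\leq\int_a^bAmE\dd r.
\]
By \eqref{field} and an integration by parts,
\[
\frac{\rm d}{{\rm d}t}\int_a^b\frac{AE^2}{2}\dd r+\int_a^bAmE\dd r
=-\e\int_a^bA(\rho-d_n)(\rho-\rho_*)\dd r
\leq\frac\e4\int_a^bA(d_n-\rho_*)^2\dd r.
\]
Adding these and using \eqref{eps0} and Lemma \ref{init}(ii), we obtain
\eqref{en}.

Every $f\in W^{1,1}_{\rm loc}(0,\infty)$ satisfies, for $r\geq r_1$,
\begin{equation}\label{sob}
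|f(r)|\leq\int_r^{r+1}\big(|f|+|f'|\big)\dd y
\leq C(r_1)\|f\|_{L^2(A\,{\rm d}r)}+\int_r^{r+1}|f'+kf|\dd y.
\end{equation}
Take $f=E-E_0^n$, for which $f'+kf=\rho-\rho_0^n$. The right side is at most
$C(r_1)$ by \eqref{en} and \eqref{coer}. Lemma \ref{init}(iii) now gives
\eqref{Ebd}.
\end{proof}

The friction was designed for the next lemma.

\begin{lemma}[\bf Maximum Principle]\label{max}
There is a constant $L_n$, independent of $b$ and $\e$, such that $W\leq L_n$.
\end{lemma}

\begin{proof}
Let
\[
\mathcal L=\partial_t+\Big(u-\e k-2\e\frac{\rho_r}{\rho}\Big)\partial_r
-\e\partial_r^2.
\]
In the variables $(c,u)$, system \eqref{app} becomes
\[
\mathcal Lc+\theta cu_r=-\theta kcu-\e\theta(1+\theta)\rho^{\theta-2}\rho_r^2,
\qquad
\mathcal Lu+\theta cc_r=E+\frac S\rho.
\]
Hence the Riemann invariants $w^\pm=c\pm u$ satisfy
\[
(\mathcal L\pm\theta c\,\partial_r)w^\pm
\leq-\theta kcu\pm\Big(E+\frac S\rho\Big).
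\]
Where $u\geq0$, we have $W=w^+$ and $S=0$, and the right side for $w^+$ is at
most $|E|$. Where $u<0$, we have $W=w^-$, and the right side for $w^-$ equals
$\theta k\min\{c,n\}|u|-E$. Let $K_n$ be the constant in \eqref{Ebd} for
$r_1=a$, and let $\Lambda_n=\theta nk(a)$. We have shown that
\begin{equation}\label{sub}
(\mathcal L\pm\theta c\,\partial_r)w^\pm\leq\Lambda_nW+K_n
\qquad\text{wherever $w^\pm=W$}.
\end{equation}

Set $\ell(t)=\big(1+K_n+\sup_{r>0}W(0,r)\big)\exp((\Lambda_n+1)t)$. Suppose
that $W=\max\{w^+,w^-\}$ first reaches $\ell$ at a point $(t_0,r_0)$.
Then $t_0>0$. Let $w$ be one of $w^\pm$ that equals $W$ there, so that
$w_t\geq\ell'$ at $(t_0,r_0)$. We claim that $w_r=0$ and $w_{rr}\leq0$ at this
point. This is clear if $a<r_0<b$. If $r_0$ is an endpoint, then $u=0$ there,
so both $w^+(t_0,\cdot)$ and $w^-(t_0,\cdot)$ are maximal at $r_0$. Their
outward derivatives are nonnegative and add up to zero, as $c_r=0$. Hence both
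vanish, and $w_{rr}\leq0$ by Taylor's formula. Now \eqref{sub} gives
\[
(\Lambda_n+1)\ell(t_0)\leq w_t(t_0,r_0)\leq\Lambda_n\ell(t_0)+K_n,
\]
which contradicts $\ell>K_n$. Thus we may take $L_n=\ell(n)$.
\end{proof}

We now fix the outer radius:
\begin{equation}\label{b}
b=n+L_n,\qquad Q_n=[0,n]\times[a,b].
\end{equation}

\begin{lemma}[\bf Existence on $Q_n$ and Smallness of the Viscous Flux]
\label{global}
We have $\tau>n$ and $\|\e U_r\|_{L^2(Q_n)}\leq C_n\e^{1/4}$, where $C_n$ does
not depend on $\e$.
\end{lemma}

\begin{proof}
{\bf 1.} Suppose that $\tau\leq n$. The entries of $\nabla F$ are
$0$, $1$, $\theta^2c^2-u^2$, and $2u$, so
$|\mathcal N(U)|\leq C_n(1+|U_r|)$ by Lemmas \ref{energy}--\ref{max}.
Multiplying \eqref{semi} by $-U_{rr}$ and integrating, we find
\[
\frac{\rm d}{{\rm d}t}\|U_r\|_{L^2}^2
\leq\frac{C_n}{\e}\big(1+\|U_r\|_{L^2}^2\big).
\]
The first equation in \eqref{app} gives
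\[
\frac{\rm d}{{\rm d}t}\int_a^b\frac{A}{\rho^2}\dd r
=6\int_a^b\frac{A\rho_r(\rho u-\e\rho_r)}{\rho^4}\dd r
\leq\frac{3L_n^2}{2\e}\int_a^b\frac{A}{\rho^2}\dd r.
\]
By Gr\"onwall's inequality, $\|U\|_{H^1}$ and $\|1/\rho\|_{L^2}$ are bounded on
$[0,\tau)$. Then $\log\rho$ is bounded in $W^{1,1}(a,b)\subset L^\infty(a,b)$.
Hence \eqref{norm} is bounded, a contradiction.

\smallskip
{\bf 2.} Multiply the first equation in \eqref{app} by $\rho$ and integrate:
\[
\frac{\rm d}{{\rm d}t}\int_a^b\frac{A\rho^2}{2}\dd r+\e\int_a^bA\rho_r^2\dd r
=-\frac12\int_a^bA\rho^2(u_r+ku)\dd r.
\]
Since $\rho+|u|\leq C_n$, and $\|\sqrt\rho\,u_r\|_{L^2(Q_n)}\leq C_n\e^{-1/2}$
by \eqref{en}, we obtain $\e\|\rho_r\|_{L^2(Q_n)}^2\leq C_n\e^{-1/2}$.
It remains to use $m_r=u\rho_r+\rho u_r$.
\end{proof}

By Lemmas \ref{max}--\ref{global}, we can finally fix $\e=\e_n$, subject to
\eqref{eps0}, so small that
\begin{equation}\label{V}
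\iint_{Q_n}A\,(V+V^2)\dd r\dd t\leq\frac1n,\qquad\text{where }\
V:=\e\,(1+|U|+W^2)\,|U_r|.
\end{equation}
By Lemma \ref{ent}(i),
\begin{equation}\label{Veta}
\e|\eta^\psi_r|\leq CV,\qquad |\D^\psi|\leq C\D\qquad
\text{whenever $\psi''$ is bounded}.
\end{equation}
Only the parameter $n$ is left. We denote the solution by $(U^n,E^n)$, extend
it by $(\rho,m,E)=(\rho_*,0,0)$ outside $Q_n$, and omit the index $n$ within
estimates.

\section{Uniform Higher Integrability of the Approximate Solutions}

In this section, $\mathcal K=[0,T]\times[r_1,r_2]$ with $0<r_1<r_2$ is fixed.
Each $W^n$ is bounded, so it is enough to consider large $n$. Integrals
without limits are taken over $(a,b)$ or $(0,T)\times(a,b)$.

\begin{lemma}[\bf Higher Integrability of the Density]\label{dens}
$\displaystyle\iint_{\mathcal K}\rho^{\gamma+1}\dd r\dd t\leq C(\mathcal K)$.
\end{lemma}

\begin{proof}
Choose $0\leq\varphi\in C_c^\infty((0,\infty))$ with $\varphi=1$ on
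$[r_1,r_2]$. The mass function $M=\int_a^rA\rho\dd y$ satisfies $M_r=A\rho$ and
$M_t=A(\e\rho_r-m)$. Test the momentum equation in \eqref{app} with
$\varphi M$. The terms $\varphi A^2\rho^2u^2$ and $-\varphi A^2m^2$ cancel,
which leaves
\begin{align*}
\iint\varphi A^2\rho p
={}&\Big[\int\varphi AmM\Big]_{t=0}^{t=T}
-\iint AM\big(\varphi'(\rho u^2+p)+\varphi\,(kp+\rho E+S)\big)\\
&+\e\iint A\big(\varphi'Mm_r+\varphi A(\rho m_r-m\rho_r)\big).
\end{align*}
On the support of $\varphi$, it follows from \eqref{coer}, \eqref{S}, and
Lemma \ref{energy} that $0\leq M\leq C$ and
\[
|m|+\rho u^2+p+\rho|E|+S\leq C(1+\bar\eta).
\]
The first line is thus bounded by \eqref{en}, and the second by \eqref{V}.
\end{proof}

For the velocity we need an entropy adapted to the far field. Let
$\chi\in C_c^\infty(\R)$ be even, nonincreasing on $[0,\infty)$, and equal to
$1$ on $[-2c_*,2c_*]$. Put
\[
\psi^\#(v)=\tfrac12v|v|,\qquad \psi=(1-\chi)\psi^\#.
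\]
Then $\psi$ is smooth and nondecreasing, and $\psi''$ is bounded. For the rest
of this section, $(\eta,q,G)=(\eta^\psi,q^\psi,G^\psi)$.

\begin{lemma}[\bf An Entropy Vanishing near the Far-Field State]\label{special}
For all $U$ with $\rho>0$,
\begin{gather}
|\eta|\leq C\bar\eta,\qquad 0\leq\rho\eta_m\leq C\bar\eta,\qquad
G\leq C\bar\eta,\qquad |q|\leq CW\bar\eta,\label{up}\\
q\geq C^{-1}\rho W^3-C(1+\bar\eta).\label{low}
\end{gather}
\end{lemma}

\begin{proof}
We first verify two known properties \cite{LPT,CP15} of the functions $q^\#$
and $G^\#$ generated by $\psi^\#$. In
\[
2q^\#/\rho=u\av{v|v|}+\theta c\av{s\,v|v|},
\]
the first term is positive for $u\neq0$ and the second for $c>0$, because
$v|v|$ is odd and strictly increasing in $v$. The sum is continuous and
homogeneous of degree three in $(u,c)$, so $q^\#\geq C^{-1}\rho W^3$. Next,
$u|v|-\frac12v|v|=\frac12(u^2-c^2s^2)\operatorname{sgn}v$.
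Pairing $s$ with $-s$ in \eqref{G} gives
\[
G^\#=-\tfrac\theta2\,\rho c\,\big\langle|s|\,(c^2s^2-u^2)_+\big\rangle\leq0.
\]
Since $\psi^\#-\psi\in C_c^1$, Lemma \ref{ent}(ii) now yields
\[
q\geq C^{-1}\rho W^3-C\rho(1+c),\qquad G\leq C\rho(1+c)^2.
\]
The first inequality and \eqref{coer} imply \eqref{low}. Moreover,
$\eta_m=\av{\psi'(v)}\geq0$, and $|v|\leq W$ gives
$|\eta|+\rho\eta_m\leq C\rho(1+W)^2$ and $|q|\leq C\rho W^3$.
If $W\geq2c_*$, then \eqref{up} follows from the second part of \eqref{coer}.
If $W\leq2c_*$, then $\psi(v)=\psi'(v)=0$ for all $s$, so that $\eta$,
$\eta_m$, $q$, and $G$ vanish.
\end{proof}

\begin{proposition}[\bf Higher Integrability of the Velocity]\label{vel}
$\displaystyle\iint_{\mathcal K}\rho W^3\dd r\dd t\leq C(\mathcal K)$.
\end{proposition}

\begin{proof}
Let $n\geq\max\{T,r_2,1/r_1\}$. Let $h(r)$ be continuous, zero for $r\leq r_1$,
and affine on $[r_1,r_2]$ and on $[r_2,b]$, with $h(r_2)=1$ and $h(b)=0$.
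Testing \eqref{bal} with $h$, we obtain
\begin{align*}
\frac{1}{r_2-r_1}\iint_{\mathcal K}Aq
={}&\frac{1}{b-r_2}\int_0^T\!\!\int_{r_2}^bAq
+\Big[\int hA\eta\Big]_{t=0}^{t=T}
+\iint hA\big(kG-\rho\eta_mE+\e\D^\psi\big)\\
&+\e\iint h'A\eta_r-\iint hA\eta_mS.
\end{align*}
We have $|q|\leq CL_n\bar\eta$ by \eqref{up}, and $b-r_2\geq L_n$ by \eqref{b}.
Hence the first term on the right is at most $C\iint A\bar\eta\leq C$.
On the support of $h$, both $k$ and $|E|$ are at most $C(r_1)$. The next two
terms are therefore bounded above by \eqref{up}, \eqref{Veta}, and \eqref{en}.
The fourth is bounded by \eqref{V}--\eqref{Veta}. The last is nonpositive,
since $\eta_m\geq0$ and $S\geq0$. Thus $\iint_{\mathcal K}Aq\leq C$, and
\eqref{low} completes the proof.
\end{proof}

\section{Limit of the Approximate Solutions}

\begin{lemma}[\bf $H^{-1}_{\rm loc}$--Compactness]\label{Hm1}
For every $\psi\in C_c^2(\R)$, the sequence
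$\partial_t\eta^\psi(U^n)+\partial_rq^\psi(U^n)$ is precompact in
$H^{-1}_{\rm loc}(\R^2_+)$.
\end{lemma}

\begin{proof}
Murat's lemma \cite{Murat} states that a sequence is precompact in
$H^{-1}_{\rm loc}$ if it is bounded in $W^{-1,\beta}_{\rm loc}$ for some
$\beta>2$ and is the sum of a sequence precompact in $H^{-1}_{\rm loc}$ and a
sequence bounded in $L^1_{\rm loc}$. By \eqref{bal},
\[
\eta^\psi_t+q^\psi_r=(\e\eta^\psi_r)_r
+\big\{\e k\eta^\psi_r-\e\D^\psi-k(q^\psi+G^\psi)+\eta^\psi_m(\rho E+S)\big\}.
\]
The first term tends to zero in $H^{-1}_{\rm loc}$ by
\eqref{V}--\eqref{Veta}. By Lemma \ref{ent}, \eqref{coer}, \eqref{S}, and
\eqref{Ebd}, the expression in braces is locally bounded by
$C(V+\e\D+1+\bar\eta)$, hence is bounded in $L^1_{\rm loc}$.

It remains to bound $\eta^\psi$ and $q^\psi$ in $L^\beta_{\rm loc}$, for which
we use Lemma \ref{ent}(ii). If $\gamma\leq3$, both are $O(\rho)$, and Lemma
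\ref{dens} allows $\beta=\gamma+1$. If $\gamma>3$, both are
$O(1+\rho^{1+\theta})$. Since $\rho^{1+3\theta}\leq\rho W^3$, Proposition
\ref{vel} allows $\beta=\frac{1+3\theta}{1+\theta}$, and $\beta>2$ because
$\theta>1$.
\end{proof}

As $\rho^{\gamma+\theta}+\rho|u|^3\leq\rho W^3$, both hypotheses of Theorem
\ref{CC} hold. Along a subsequence,
\[
U^n\to U=(\rho,m)\qquad\text{a.e.\ in $\R^2_+$}.
\]
From now on, symbols without an index refer to this limit. We set $u=m/\rho$
on $\{\rho>0\}$ and $u=0$ elsewhere, and we \emph{define} $E$ by the third
equation in \eqref{EPr}.

\begin{lemma}[\bf Strong Convergence]\label{conv}
Along a further subsequence, the following hold for all $T,R>0$ and
$\mathcal K=[0,T]\times[r_1,r_2]$ with $r_1>0$.
\begin{enumerate}
\item[\rm(i)] $U^n\to U$ in $L^1((0,T)\times(0,R);A\dd r\dd t)$, and
$E^n\to E$ a.e.\ and boundedly on $\mathcal K$.
\item[\rm(ii)] $m=0$ a.e.\ on $\{\rho=0\}$, and
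\begin{equation}\label{enlim}
\omega_N\int_0^\infty A\big(\bar\eta(U)+\tfrac12E^2\big)(t,r)\dd r
\leq\mathcal E_0\qquad\text{for a.e.\ $t>0$}.
\end{equation}
\item[\rm(iii)] If $g(U)$ is continuous for $\rho>0$, vanishes for $\rho=0$,
and satisfies $|g|\leq C\rho(1+W)^2$, then $g(U^n)\to g(U)$ in
$L^1(\mathcal K)$.
\item[\rm(iv)] $S^n\to0$ in $L^1(\mathcal K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Young's inequality and \eqref{coer},
$\rho^\gamma+|m|^{\frac{2\gamma}{\gamma+1}}\leq C(1+\bar\eta)$.
So \eqref{en} and Vitali's theorem give the first assertion in (i).
By \eqref{ES}, Lemma \ref{init}(i), and \eqref{E0},
\[
AE^n\to AE_0+\int_0^rA(\rho-\rho_0)\dd y=AE
\qquad\text{in $L^1((0,T)\times(0,R))$}.
\]
A subsequence converges a.e., and \eqref{Ebd} gives the bound on $\mathcal K$.
Since $\bar\eta$ is lower semicontinuous, \eqref{enlim} follows from \eqref{en}
and Fatou's lemma. In particular, $\bar\eta(U)<\infty$ a.e., which forces
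$m=0$ on the vacuum.

For measurable $B\subset\mathcal K$, H\"older's inequality and Proposition
\ref{vel} give
\[
\iint_B|g(U^n)|
\leq C\Big(\iint_B\rho^n\Big)^{\frac13}
\Big(\iint_{\mathcal K}\rho^n(1+W^n)^3\Big)^{\frac23}
\leq C\Big(\iint_B\rho^n\Big)^{\frac13}.
\]
By (i), $g(U^n)$ is therefore equi-integrable and tends to zero in
$L^1(\mathcal K\cap\{\rho=0\})$. On $\{\rho>0\}$ it converges a.e.\ to $g(U)$.
This proves (iii). Finally, $\|S^n\|_{L^1(\mathcal K)}\leq C/n$ by \eqref{S}
and Proposition \ref{vel}.
\end{proof}

\section{Proof of the Main Theorem}

We verify Definition \ref{def} in four steps. For a scalar function $\zeta$ of
$\x$, write $\bar\zeta(r)=\int_{\mathbb S^{N-1}}\zeta(r\omega)\dd\omega$, so that
$\bar\zeta_r=\int_{\mathbb S^{N-1}}\omega\cdot\nabla\zeta(r\omega)\dd\omega$.
The passage between the radial and multidimensional formulations by such
averages is standard; see \cite{Hoff,Schrecker}. Double integrals are now taken
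over $\R^2_+$.

\medskip
\noindent{\bf 1.} \emph{The potential and the energy.}
Set $\M=m\frac{\x}{r}$ and $\Phi(t,r)=\int_r^\infty E(t,y)\dd y$. Since
$N\geq3$, the Cauchy-Schwarz inequality and \eqref{enlim} give
$|\Phi(t,r)|\leq Cr^{1-N/2}$ for a.e.\ $t$. Thus $\Phi(t,\cdot)$ tends to zero
at infinity and belongs to $H^1_{\rm loc}(\R^N)$, with
$\nabla\Phi=-E\frac{\x}{r}$. Properties (i)--(ii) of Definition \ref{def}
follow from Lemma \ref{conv}(ii). Property (v) is the identity
\[
-\int_0^\infty AE\,\bar\xi_r\dd r=\int_0^\infty A(\rho-d)\,\bar\xi\dd r,
\]
which follows from the definition of $E$.

\medskip
\noindent{\bf 2.} \emph{The limit equations.}
Let $\zeta\in C_c^1([0,\infty)\times\R^N)$. As $m^n=\rho^n_r=0$ at $r=a$, and
$U^n=(\rho_*,0)$ for $r<a$, we have for large $n$
\[
\iint A(\rho^n\bar\zeta_t+m^n\bar\zeta_r)
+\int_0^\infty A\rho_0^n\,\bar\zeta(0,\cdot)\dd r
=\e_n\iint_{Q_n}A\rho^n_r\bar\zeta_r.
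\]
By \eqref{V}, Lemma \ref{conv}(i), and Lemma \ref{init}(i), the limit of this
identity is property (iii).

Next, test the momentum equation in \eqref{app} with
$\phi\in C_c^1([0,\infty)\times(0,\infty))$. By \eqref{V} and Lemma \ref{conv},
the viscosity and the friction disappear in the limit, and
\begin{equation}\label{mom}
\iint A\big(m\phi_t+(\rho u^2+p)\phi_r+kp\,\phi+\rho E\phi\big)
+\int_0^\infty Am_0\,\phi(0,\cdot)\dd r=0.
\end{equation}
Hence $(\rho,m,E)$ solves \eqref{EPr} with data $(\rho_0,m_0)$.

\medskip
\noindent{\bf 3.} \emph{Integrability of the electric force at the origin.}
By \eqref{enlim} and \eqref{coer}, the function $A(\rho+|m|+\rho u^2+p)$ is
integrable on bounded subsets of $\R^2_+$. We show the same for $A\rho|E|$ by
means of the multiplier $\x/|\x|$ of Morawetz \cite{Morawetz}.

Let $\chi_\sigma(r)=\chi_1(r/\sigma)$, where $\chi_1$ is smooth and
nondecreasing, with $\chi_1=0$ near $0$ and $\chi_1=1$ on $[1,\infty)$. Take
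$\phi=\chi_\sigma\varphi$ in \eqref{mom}, with
$0\leq\varphi\in C_c^1([0,\infty)^2)$. The terms
$(\rho u^2+p)\chi_\sigma'\varphi$ and $kp\,\chi_\sigma\varphi$ are nonnegative.
Dropping them, we find
\[
\iint A\rho E\chi_\sigma\varphi
\leq\iint A\big(|m\varphi_t|+(\rho u^2+p)|\varphi_r|\big)
+\int_0^\infty A|m_0|\,\varphi(0,\cdot)\dd r\leq C,
\]
uniformly in $\sigma$. Since $\rho\geq0$, the definition of $E$ gives
$E\geq-\|d\|_{L^\infty}r/N$, so that $|E|\leq E+Cr$. Letting $\sigma\to0$, we
conclude from Fatou's lemma that $\iint A\rho|E|\varphi<\infty$.
In particular, all the integrals in Definition \ref{def}(iv) converge
absolutely.

\medskip
\noindent{\bf 4.} \emph{The momentum equation across the origin.}
Given $\Psi\in C_c^1([0,\infty)\times\R^N;\R^N)$, let
\[
\phi(t,r)=\int_{\mathbb S^{N-1}}\omega\cdot\Psi(t,r\omega)\dd\omega.
\]
Then $\phi\in C_c^1([0,\infty)^2)$ and $\phi(t,0)=0$, so $|\phi|\leq Cr$.
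Consequently, $k\phi$ is bounded and
$|\chi_\sigma'\phi|\leq C\,\mathbf 1_{\{r\leq\sigma\}}$. Apply \eqref{mom} to
$\chi_\sigma\phi$ and let $\sigma\to0$. By Step 3 and dominated convergence,
\eqref{mom} holds for $\phi$ itself. Differentiation and the divergence theorem
give, respectively,
\[
\phi_r=\int_{\mathbb S^{N-1}}(\omega\otimes\omega):\nabla\Psi(t,r\omega)\dd\omega,
\qquad
\phi_r+k\phi=\overline{\operatorname{div}\Psi}.
\]
Hence \eqref{mom} is property (iv) written in polar coordinates.
Theorem \ref{main} is proved.\qed

\begin{remark}
The solution also satisfies entropy inequalities. If $\psi\in C^2$ is convex
with $\psi'$ and $\psi''$ bounded, then $\D^\psi\geq0$ by Lemma \ref{ent}(i),
$\eta^\psi_m$ is bounded, and Lemma \ref{conv}(iii) applies to $\eta^\psi$,
$q^\psi$, $G^\psi$, and $\rho\eta^\psi_m$. The limit of \eqref{bal} is then
$(A\eta^\psi)_t+(Aq^\psi)_r+A'G^\psi\leq A\rho\eta^\psi_mE$ in distributions on
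$\R^2_+$.
\end{remark}

\appendix
\section{Construction of Approximate Initial Data}

The field is approximated independently of the density. The mismatch is
absorbed by the profile $d_n$ in \eqref{field}, whose size affects only the
choice of $\e$. This is why neither a neutrality condition nor any
integrability of $\rho_0-d$ at infinity is required.

\begin{lemma}\label{init}
For $n\geq4$, there are $U_0^n=(\rho_0^n,m_0^n)$ and $E_0^n$, with $\rho_0^n>0$
and $\rho_0^n-\rho_*,\,m_0^n,\,E_0^n\in C_c^\infty((\frac1n,n))$, such that
\begin{enumerate}
\item[\rm(i)] $(U_0^n,E_0^n)\to(U_0,E_0)$ in $L^1((0,R);A\dd r)$ for every
$R>0${\rm;}
\item[\rm(ii)] $\displaystyle\int_0^\infty
A\big(\bar\eta(U_0^n)+\tfrac12|E_0^n|^2\big)\dd r
\leq\frac{\mathcal E_0}{\omega_N}+\frac1n${\rm;}
\item[\rm(iii)] $|E_0^n(r)|\leq C(r_1)$ for $r\geq r_1>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{coer} and $\mathcal E_0<\infty$, both $U_0$ and $E_0$ belong to
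$L^1((0,R);A\dd r)$. Since $E_0'+kE_0=\rho_0-d$ and $d$ is bounded, \eqref{sob}
gives $|E_0|\leq C(r_1)$ on $[r_1,\infty)$. Define
\[
\alpha_n=\big(1-\tfrac1n\big)\mathbf 1_{\{2/n\leq r\leq n-1,\ |U_0|\leq n\}},
\qquad
(\tilde U^n,\tilde E^n)=\alpha_n(U_0,E_0)+(1-\alpha_n)(\rho_*,0,0).
\]
These functions satisfy (i) by dominated convergence. Their relative-energy is
at most $\mathcal E_0$, because $\bar\eta+\frac12E^2$ is convex and vanishes at
$(\rho_*,0,0)$. For fixed $n$ they are bounded, have density at least
$\rho_*/n$, and equal $(\rho_*,0,0)$ outside $[\frac2n,n-1]$.

Let $(U_0^n,E_0^n)$ be their mollification in $r$ with a radius less than
$\frac1n$. By bounded convergence, the radius can be chosen so small that the
change in $L^1(A\dd r)$ and the change in the integral in (ii) are at most
$\frac1n$. This gives (i) and (ii). A value $\tilde E^n(y)\neq0$ contributes to
$E_0^n(r)$ only if $y\geq\max\{\frac2n,r-\frac1n\}\geq\frac r2$. Hence
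$|E_0^n(r)|\leq\sup_{y\geq r/2}|E_0(y)|$, which is (iii).
\end{proof}

\end{document}
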